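# A short proof of the Käenmäki–Morris theorems on countable affine systems, and the sharp number of equilibrium states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained elementary proof of the two main theorems of Käenmäki and Morris on the pressure and the equilibrium states of the singular value function over a countable alphabet. It uses no algebraic groups, no auxiliary potentials and no earlier thermodynamic formalism. We colour words according to where one tensor product of matrices attains its norm, and deduce the theorems from the pigeonhole principle. The method also gives the conjectured sharp bound on the number of ergodic equilibrium states.

## 1. Introduction

### 1.1. The theorems

Let $I$ be a nonempty finite or countable set, and let $\mathsf A=(A_i)_{i\in I}$ be a tuple in $\mathrm{GL}_d(\mathbb R)$. Let $I^*$ be the set of finite words, including the empty word, and put $A_w=A_{w_1}\cdots A_{w_n}$. If $B$ has singular values $\alpha_1\ge\dots\ge\alpha_d$, set
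$$\varphi^s(B)=\begin{cases}\alpha_1\cdots\alpha_k\,\alpha_{k+1}^{\,s-k},& k\le s\le k+1\le d,\\ |\det B|^{s/d},& s\ge d.\end{cases}$$
Throughout, $k$ is a nonnegative integer. Define
$$Z_n(s)=\sum_{|w|=n}\varphi^s(A_w),\qquad P(s)=\lim_{n\to\infty}\frac1n\log Z_n(s),$$
and put $\mathscr I=\{s\ge0:P(s)<\infty\}$ and $\theta=\inf\mathscr I$. For nonempty $J\subset I$, let $Z_n^J$ and $P_J$ be the same quantities for $(A_i)_{i\in J}$.

A tuple is *irreducible* if it preserves no nonzero proper subspace. It is *strongly irreducible* if it permutes no nonempty finite family of such subspaces. It is *completely reducible* if it is a direct sum of irreducible tuples.

**Theorem A** ([KM, Theorem 1.1]).

1. $\mathscr I=\{s\ge 0:Z_1(s)<\infty\}$, and this set is $(\theta,\infty)$ or $[\theta,\infty)$.
2. $P$ is continuous on $\mathscr I$. It is convex on $\mathscr I\cap[k,k+1]$ for each $k<d$, and on $\mathscr I\cap[d,\infty)$.
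3. $P(s)=\sup_{J\text{ finite}}P_J(s)$ for all $s\in\mathscr I$. If $\mathsf A$ is completely reducible, this holds for all $s\ge0$.
4. Let $\|\cdot\|_*$ be the operator norm induced by any norm on $\mathbb R^d$, and let $\kappa=-\log\sup_i\|A_i\|_*$. Then $P(s+t)\le P(s)-\kappa t$ for $s\in\mathscr I$ and $t\geq0$. In particular, if $\kappa>0$ then $P$ decreases strictly to $-\infty$ on $\mathscr I$.

Let $\sigma$ be the shift on $I^{\mathbb N}$. For a $\sigma$-invariant probability measure $\mu$, let $h(\mu)$ be its Kolmogorov–Sinai entropy, and let $\mu[w]$ be the measure of the cylinder of $w$. For $s\in\mathscr I$ put
$$\Lambda(\mu)=\lim_{n\to\infty}\frac1n\sum_{|w|=n}\mu[w]\log\varphi^s(A_w)\in[-\infty,\infty).$$
By subadditivity this limit is also the infimum. We call $\mu$ an *equilibrium state* if $h(\mu)+\Lambda(\mu)$ is defined and equals $P(s)$.

**Theorem B** ([KM, Theorem 1.5]). Let $s\in\mathscr I$. Then
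$$P(s)=\sup\{h(\mu)+\Lambda(\mu):h(\mu)<\infty\},$$
and every equilibrium state has full support. If $s>\theta$, an ergodic equilibrium state exists, and the following hold.

1. If $s\ge d$, the equilibrium state is unique and is a Bernoulli measure.
2. If $s=k<d$, there are at most $\binom dk$ ergodic equilibrium states. The equilibrium state is unique if $\mathsf A^{\wedge k}$ is irreducible, and is mixing if $\mathsf A^{\wedge k}$ is strongly irreducible.
3. If $k<s<k+1\le d$, there are at most $\binom dk\binom d{k+1}$ ergodic equilibrium states. The equilibrium state is unique if one of $\mathsf A^{\wedge k}$, $\mathsf A^{\wedge(k+1)}$ is irreducible and the other is strongly irreducible. It is mixing if both are strongly irreducible.

### 1.2. Previous work

For finite $I$, the number and the support of the equilibrium states were treated by Feng and Käenmäki [FK] for $d=2$, by Käenmäki and Morris [KM18] for $d=3$, and by Bochi and Morris [BM] in general. The proof in [BM] uses algebraic geometry.

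The only proof of Theorems A and B known to me is the one in [KM], which builds on [BM]. It has four main steps.

- The structure theory of reductive groups is used to split the exterior powers.
- The components of a Zariski closure, and finite orbits in products of Grassmannians, are used to compare $\varphi^s$ with a maximum of auxiliary quasi-multiplicative potentials.
- The countable-alphabet theory of Käenmäki and Reeve [KR] is applied to each of these potentials.
- Uniqueness and mixing are obtained from [KM18] and from an argument of Ornstein, in the form given in [M18a].

### 1.3. What is new

Our proof rests on the identity
$$\varphi^s(B)\,\varphi^{2k+1-s}(B)=\|B^{\wedge k}\otimes B^{\wedge(k+1)}\|\qquad(k<s<k+1).$$
Both factors on the left are submultiplicative. So if two words can be joined with bounded loss in the norm on the right, they can be joined with bounded loss in $\varphi^s$. This turns the central problem into linear algebra in a single vector space.

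The outcome is a colouring of $I^*$ with $p$ colours in which any two words of the same colour can be joined (§3). One pigeonhole argument then gives Theorem A (§4). A second gives full support and shows that there are at most $p$ ergodic equilibrium states (§5). Tensor products were used for rational $s$ in [M16] and [KL], with a number of factors that grows with the denominator of $s$. Here two factors serve for every $s$.

Besides linear algebra and basic measure theory, we use Birkhoff's theorem, the reverse martingale theorem, and two textbook facts about entropy stated in §5. We prove the case of Chevalley's tensor product theorem that we need. We do not reprove the applications in [KM], or the description there of individual ergodic states by auxiliary potentials, which is not part of Theorems A and B.

A closer count of the colours (§6, not needed for Theorems A and B) gives more.

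**Theorem C.** If $s\in\mathscr I$ and $k<s<k+1\le d$, there are at most $(d-k)\binom dk$ ergodic equilibrium states.

Finite tuples attaining this number were constructed in [KM18]. The bound was conjectured in [KM18] and [BM], and is still listed as a conjecture in [KM]. To my knowledge it was known for general tuples only when $I$ is finite and $d\le4$ [M18b], or when $k\in\{0,d-1\}$.

## 2. Preliminaries

For $k\le s\le k+1\le d$ we have
$$\varphi^s(B)=\|B^{\wedge k}\|^{k+1-s}\,\|B^{\wedge(k+1)}\|^{s-k}.\tag{1}$$
Hence $\varphi^s$ is submultiplicative. Consequently, multiplying $B$ by a fixed invertible matrix changes $\varphi^s(B)$ by a factor bounded away from $0$ and $\infty$. In particular, conjugating $\mathsf A$ changes neither $P$ nor $\Lambda$. The definition of $\varphi^s$ also gives
$$\|B^{-1}\|^{-t}\le\frac{\varphi^{s+t}(B)}{\varphi^s(B)}\le\|B\|^t\quad(t\ge0),\qquad\varphi^t(B)\le\varphi^s(B)^{t/s}\quad(0<s\le t).\tag{2}$$

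**The routine parts of Theorem A.** We have $Z_{m+n}\le Z_mZ_n$, and $Z_n\ge Z_1\,\varphi^s(A_j^{-1})^{1-n}$ for any fixed letter $j$. So $P=\inf_n\frac1n\log Z_n>-\infty$, and $P$ is finite exactly when $Z_1$ is.

Let $s\in\mathscr I$. By (2), all but finitely many $w\in I^n$ satisfy $\varphi^t(A_w)\le\varphi^s(A_w)$ for every $t\ge s$. (If $s=0$, then $I$ is finite.) Thus $Z_n$ is finite and continuous on $[s,\infty)$. This proves A(1), and shows that $P$ is upper semicontinuous on $\mathscr I$.

The convexity in A(2) follows from Hölder's inequality, since $\log\varphi^s(B)$ is affine in $s$ on each of the intervals concerned. Part A(4) follows from (2) and the bound $\|A_w\|\le Ce^{-\kappa|w|}$.

Next we remove off-diagonal blocks, by the conjugation trick of [M16] and [KM].

**Lemma 1.** There is a completely reducible tuple $\mathsf A^0$ with $\varphi^s(A^0_w)\le2^d\varphi^s(A_w)$ for all $s$ and $w$. For $s\in\mathscr I$ it has the same $P$ and $\Lambda$ as $\mathsf A$, and hence the same equilibrium states.

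*Proof.* Take an orthonormal basis adapted to a maximal chain of invariant subspaces. The $A_i$ become block upper triangular, with irreducible diagonal blocks. Let $X_\varepsilon$ act on the $j$th block as the scalar $\varepsilon^j$. For block upper triangular $B$, the matrix $B^\varepsilon=X_\varepsilon^{-1}BX_\varepsilon$ tends to the block diagonal part $B^0$ as $\varepsilon\to0$.

Each minor of $B^\varepsilon$ is the corresponding minor of $B$ times a power of $\varepsilon$. If the minor is nonzero, the exponent is nonnegative, because $B^\varepsilon$ converges. Comparing operator and Hilbert–Schmidt norms in (1) therefore gives $\varphi^s(B^\varepsilon)\le2^d\varphi^s(B)$ for $0\le\varepsilon\le1$. For $s\geq d$ this is trivial.

So passing from $\mathsf A$ to $\mathsf A^0$ does not increase $P$ or $\Lambda$. Conversely, for $\varepsilon>0$ and every $n$, invariance under conjugation gives
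$$nP(s)\le\log\sum_{|w|=n}\varphi^s(A_w^\varepsilon),\qquad n\Lambda(\mu)\le\sum_{|w|=n}\mu[w]\log\varphi^s(A^\varepsilon_w).$$
Let $\varepsilon\to0$. Dominated convergence applies to the first sum. Fatou's lemma applies to the second, since the logarithms are at most $\log(2^dZ_n)$. Now divide by $n$ and let $n\to\infty$. ∎

## 3. Gluing

Fix $s\ge0$. Say that $\mathsf A$ *glues with $p$ colours* if there are a colouring of $I^*$ with at most $p$ colours, a finite set $F\subset I^*$ and a constant $c>0$ such that
$$\sum_{v\in F}\varphi^s(A_{uvw})\ge c\,\varphi^s(A_u)\,\varphi^s(A_w)\quad\text{whenever $u$ and $w$ have the same colour.}\tag{3}$$
This property is invariant under conjugation. For $s\ge d$ the function $\varphi^s$ is multiplicative, so one colour suffices. For $s<d$ define
$$\begin{aligned}\rho(B)&=B^{\wedge k},& s'&=0&&\text{if }s=k,\\ \rho(B)&=B^{\wedge k}\otimes B^{\wedge(k+1)},& s'&=2k+1-s&&\text{if }k<s<k+1.\end{aligned}$$
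Let $W$ be the Euclidean space on which $\rho$ acts. Its dimension is the bound in B(2) or B(3). By (1),
$$\|\rho(B)\|=\varphi^s(B)\,\varphi^{s'}(B).\tag{4}$$

**Proposition 2.** Let $s<d$.

(a) If $\mathsf A$ is completely reducible, it glues with $\dim W$ colours.

(b) Under the uniqueness hypothesis of B(2) or B(3), it glues with one colour.

The proof needs two classical facts. The first is a form of Chevalley's theorem that tensor products preserve complete reducibility [C]. We prove it by minimising a displacement function, an idea familiar from Kempf–Ness theory and from the geometry of symmetric spaces (see [D], [P]).

**Lemma 3.** If $\mathsf A$ is completely reducible then, after conjugating $\mathsf A$, the space $W$ is an orthogonal sum of irreducible $\rho(\mathsf A)$-invariant subspaces.

*Proof.* For large enough finite $J$, the tuples $(A_i)_{i\in J}$ and $(\rho(A_i))_{i\in J}$ generate the same algebras as the full tuples, and so have the same invariant subspaces. We may therefore assume that $I$ is finite. Call a tuple $(B_i)$ *balanced* if
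$$\sum_i\log(B_i^\top B_i)=\sum_i\log(B_iB_i^\top).$$

*Step 1: some conjugate of $\mathsf A$ is balanced.* Working block by block, we may assume that $\mathsf A$ is irreducible. For invertible $X$ put $B_i=XA_iX^{-1}$ and
$$f(X)=\sum_i\operatorname{tr}\big[(\log B_i^\top B_i)^2\big].$$
Take a minimising sequence with $\|X_n\|=1$. The corresponding $B_i$ are bounded, so we may assume that they converge, and that $X_n\to X\ne0$. In the limit $XA_i=B_iX$. Thus $\ker X$ is invariant, hence zero, and $f$ attains its minimum at $X$.

Now replace $X$ by $e^{tS}X$ with $S$ symmetric. At $t=0$ the matrix $M_i=B_i^\top B_i$ has derivative $\dot M_i=2B_i^\top SB_i-SM_i-M_iS$. Since $B_iM_i^{-1}(\log M_i)B_i^\top=\log(B_iB_i^\top)$, we get
$$0=\dot f=2\sum_i\operatorname{tr}\big[M_i^{-1}(\log M_i)\dot M_i\big]=4\operatorname{tr}\Big[S\sum_i\big(\log B_iB_i^\top-\log B_i^\top B_i\big)\Big].$$
As $S$ is arbitrary, $(B_i)$ is balanced. Replace $\mathsf A$ by this tuple.

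*Step 2: exterior powers and tensor products preserve balance.* A representation $R$ built from these operations satisfies $R(B^\top)=R(B)^\top$ and $R(e^S)=e^{R'(S)}$, where the linear map $R'$ is its derivative at the identity. Hence $\log R(M)=R'(\log M)$ for positive definite $M$. So $(R(A_i))$ is balanced.

*Step 3: invariant subspaces have invariant orthogonal complements.* Let $U\subset W$ be invariant, of dimension $m\geq1$. Put $C_i=\rho(A_i)^{\wedge m}$, and let $\xi$ be a unit vector spanning $\wedge^mU$. Then $\xi$ is an eigenvector of every $C_i$. The spectral theorem and Jensen's inequality, applied to $C_i^\top C_i$ and to $(C_iC_i^\top)^{-1}$, give
$$\langle\log(C_i^\top C_i)\xi,\xi\rangle\le\log\|C_i\xi\|^2=-\log\|C_i^{-1}\xi\|^2\le\langle\log(C_iC_i^\top)\xi,\xi\rangle.$$
By Step 2 the two ends have the same sum over $i$, so equality holds throughout. Since $\log$ is strictly concave, $\xi$ is an eigenvector of $C_i^\top C_i$, and hence of $C_i^\top$. This means that $\rho(A_i)^\top U=U$, so $U^\perp$ is invariant. The lemma follows by induction on dimension. ∎

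**Lemma 4.** A tuple $(B_i)_{i\in I}$ of invertible maps is strongly irreducible if and only if no orbit $\{B_wx:w\in I^*\}$ with $x\ne0$ lies in a finite union of proper subspaces. In that case $(B_w)_{w\in I^r}$ is strongly irreducible for every $r\ge1$.

*Proof.* An invariant finite family of subspaces covers the orbit of each of its vectors. Conversely, suppose that a nonzero orbit $\mathcal O$ has a finite cover $\mathcal U$ by proper subspaces. Choose $\mathcal U$ to minimise first the largest dimension $m$ of a member, and then the number of members of dimension $m$.

Let $U\in\mathcal U$ have dimension $m$, and let $i\in I$. The spaces $U\cap B_i^{-1}U'$, for $U'\in\mathcal U$, cover $\mathcal O\cap U$. By minimality one of them equals $U$, so $B_iU\in\mathcal U$. Thus the members of dimension $m$ are permuted.

Finally, if the orbit of $x$ under $(B_w)_{w\in I^r}$ lies in a set $Y$, then its full orbit lies in $\bigcup_{0\le l<r}B_j^{-l}Y$ for any fixed letter $j$. ∎

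*Proof of Proposition 2.* Let $\mathcal A$ be the linear span of all the $\rho(A_v)$. Choose a finite set $F$ such that those with $v\in F$ already span $\mathcal A$. Call a compact set $\mathcal S\subset\operatorname{End}(W)$ *linked* if $X\mathcal AY\ne\{0\}$ for all $X,Y\in\mathcal S$.

We adapt Feng's compactness argument [F]. If $\mathcal S$ is linked, then $\sum_{v\in F}\|X\rho(A_v)Y\|$ has a lower bound $c_0>0$ on $\mathcal S\times\mathcal S$. Suppose that $\rho(A_u)/\|\rho(A_u)\|$ and $\rho(A_w)/\|\rho(A_w)\|$ lie in $\mathcal S$. By (4) and the submultiplicativity of $\varphi^{s'}$,
$$\sum_{v\in F}\varphi^s(A_{uvw})\ge\sum_{v\in F}\frac{\|\rho(A_{uvw})\|}{\varphi^{s'}(A_u)\varphi^{s'}(A_v)\varphi^{s'}(A_w)}\ge\frac{c_0\,\varphi^s(A_u)\,\varphi^s(A_w)}{\max_{v\in F}\varphi^{s'}(A_v)}.$$
So $\mathsf A$ glues with $p$ colours whenever the operators $\rho(A_w)/\|\rho(A_w)\|$ can be covered by $p$ linked sets.

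(a) Write $W=W_1\oplus\dots\oplus W_p$ as in Lemma 3, so that $p\le\dim W$. Every element of $\mathcal A$ attains its norm on some $W_t$. Hence the sets
$$\mathcal S_t=\{X\in\mathcal A:\|X\|=\|X|_{W_t}\|=1\}$$
form a cover. Each is linked: for $X,Y\in\mathcal S_t$, the set $\mathcal AYW_t$ spans $W_t$ by irreducibility, and $X$ does not vanish on $W_t$.

(b) If $s=k$, then $W$ is irreducible and the argument of (a) applies with $p=1$. Otherwise write $\rho=\rho_1\otimes\rho_2$, ordered so that $\rho_1(\mathsf A)$ is strongly irreducible and $\rho_2(\mathsf A)$ is irreducible. It suffices to show that $\{X_1\otimes X_2:\|X_1\|=\|X_2\|=1\}$ is linked.

Take $X_1\otimes X_2$ and $Y_1\otimes Y_2$ in this set, and nonzero vectors $y_j$ in the range of $Y_j$. Choose a finite set $E$ of words whose images span the algebra generated by $\rho_2(\mathsf A)$. By Lemma 4 there is a word $b$ with
$$\rho_1(A_b)y_1\notin\bigcup_{a\in E}\ker\big(X_1\rho_1(A_a)\big).$$
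By irreducibility there is $a\in E$ with $X_2\rho_2(A_a)\rho_2(A_b)y_2\ne0$. Then $X_j\rho_j(A_{ab})Y_j\ne0$ for both $j$, as required. ∎

## 4. The pressure

**Proposition 5.** Suppose that $\mathsf A$ glues with $p$ colours at $s$. Then $P(s)=\sup_{J\text{ finite}}P_J(s)$. If this is finite, there is a constant $K$ such that
$$1\le e^{-nP}Z_n\le K\qquad\text{for all }n\ge0.\tag{5}$$

*Proof.* Let $P_*$ be the supremum. Clearly $P_*\le P$, so we may assume that $P_*<\infty$. Fix $Q>P_*$ and a finite set $J$ containing all letters that occur in $F$. Then $M=\sup_ne^{-nQ}Z_n^J$ is finite.

One colour carries at least $1/p$ of the sum $Z_n^J$. Summing (3) over all $u,w\in J^n$ of that colour gives
$$c\,(Z_n^J/p)^2\le\sum_{v\in F}Z^J_{2n+|v|}\le Me^{2nQ}\sum_{v\in F}e^{|v|Q}.$$
Divide by $e^{2nQ}$ and take the supremum over $n$. This yields $M\le p^2c^{-1}\sum_{v\in F}e^{|v|Q}$, a bound independent of $J$. Letting $J\uparrow I$ and $Q\downarrow P_*$, we get $Z_n\le Ke^{nP_*}$ for a constant $K$. Hence $P=P_*$. The lower bound in (5) holds because $P=\inf_n\frac1n\log Z_n$. ∎

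**End of the proof of Theorem A.** Propositions 2(a) and 5 give A(3) for completely reducible tuples and all $s\ge0$. For general $\mathsf A$ and $s\in\mathscr I$, Lemma 1 then gives
$$P(\mathsf A,s)=P(\mathsf A^0,s)=\sup_JP_J(\mathsf A^0,s)\le\sup_JP_J(\mathsf A,s)\le P(\mathsf A,s).$$
For finite $J$, the function $P_J$ is Lipschitz by (2). So A(3) shows that $P$ is lower semicontinuous on $\mathscr I$. We saw in §2 that it is upper semicontinuous there, and A(2) follows. ∎

## 5. Equilibrium states

Fix $s\in\mathscr I$. Put $\Phi(w)=e^{-|w|P}\varphi^s(A_w)$, and write $\Phi(E)=\sum_{w\in E}\Phi(w)$ for $E\subset I^*$. For an invariant measure $\mu$ put
$$H_n=-\sum_{|w|=n}\mu[w]\log\mu[w],\qquad\Delta_n=\sum_{|w|=n}\mu[w]\log\frac{\Phi(w)}{\mu[w]}.$$

We use two standard theorems on entropy. By the Kolmogorov–Sinai theorem for countable generators, if $H_1<\infty$ then $h(\mu)=\lim H_n/n=\inf H_n/n$. By Jacobs' theorem, $h(\mu)$ is the average of the entropies of the ergodic components of $\mu$. We also use Jensen's inequality in the form
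$$\sum_wq_w\log\frac{a_w}{q_w}\le\log\sum_wa_w,\tag{6}$$
for a probability vector $(q_w)$ and positive summable weights $(a_w)$.

If $\Lambda(\mu)>-\infty$, then $\sum_i\mu[i]\log\Phi(i)$ is finite, so $H_1<\infty$ by (6). Whenever $H_1<\infty$, we have
$$h(\mu)+\Lambda(\mu)-P=\lim_n\frac{\Delta_n}n=\inf_n\frac{\Delta_n}n\le0,\tag{7}$$
where the inequality comes from (6). Thus $h+\Lambda\le P$ whenever the left side is defined. Moreover, **$\mu$ is an equilibrium state if and only if $H_1<\infty$ and $\Delta_n\ge0$ for all $n$.**

Like $h$, the functional $\Lambda$ averages over ergodic components, by monotone convergence along $n=2^j$. Hence almost every ergodic component of an equilibrium state is an equilibrium state.

In §5.1 and §5.2 we assume that $\mathsf A$ glues with $p$ colours. Then $\Phi$ is submultiplicative, satisfies (3) with a new constant $c$, and satisfies $1\le\Phi(I^n)\le K$. Let $L=\max_{v\in F}|v|$.

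### 5.1. Existence

**Proposition 6.** There are an invariant probability measure $\mu$ and a constant $C$ with $\mu[w]\le C\Phi(w)$ for all $w$. If $p=1$, then also $\mu[w]\ge C^{-1}\Phi(w)$. If $s>\theta$ or $I$ is finite, then $\mu$ is an equilibrium state.

*Proof.* Put
$$m_n(w)=\frac1{n^2}\sum_{|a|,|b|<n}\Phi(awb).$$
Then $m_n(\varnothing)\ge1$ and $m_n(w)\le K^2\Phi(w)$. By telescoping, $\sum_im_n(wi)$ and $\sum_im_n(iw)$ each differ from $m_n(w)$ by at most $K^2\Phi(w)/n$.

Let $m$ be a pointwise limit of a subsequence of $(m_n)$. Since $\Phi(I)<\infty$, dominated convergence gives $\sum_im(wi)=m(w)=\sum_im(iw)$. By Kolmogorov's extension theorem, $\mu[w]=m(w)/m(\varnothing)$ defines an invariant probability measure. It satisfies $\mu[w]\le K^2\Phi(w)$.

If $p=1$, two applications of (3) give $c^2\Phi(a)\Phi(w)\Phi(b)\le\sum_{v,v'\in F}\Phi(avwv'b)$. Summing over $|a|,|b|<n-L$ gives
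$$c^2(n-L)^2\Phi(w)\le|F|^2n^2m_n(w),$$
and the lower bound follows.

Finally, the upper bound gives $\Delta_n\ge-\log C$. So by (7), $\mu$ is an equilibrium state provided that $H_1<\infty$. This is clear if $I$ is finite. If $\theta<r<s$, then (2) gives $\sum_i\varphi^s(A_i)^{r/s}\le Z_1(r)<\infty$. Hence $\sum_i\mu[i]^{r/s}<\infty$, which implies $H_1<\infty$. ∎

### 5.2. Counting and full support

Call $E\subset I^*$ *heavy* if $\liminf_n\Phi(E\cap I^n)>0$. The first lemma is a version of an estimate of Bowen [B].

**Lemma 7.** Let $\mu$ be an equilibrium state. If $\sum_{w\in E\cap I^n}\mu[w]\ge\frac12$ for all $n$, then $E$ is heavy.

*Proof.* Apply (6) on $I^n$, with $a_w=4K^2\Phi(w)$ for $w\in E$ and $a_w=\Phi(w)$ otherwise. This gives
$$\log(2K)\le\Delta_n+\tfrac12\log(4K^2)\le\log\big(4K^2\Phi(E\cap I^n)+K\big).$$
So $\Phi(E\cap I^n)\ge1/(4K)$. ∎

Call a pair $(E,E')$ of sets of words *separated* if there is a constant $N$ such that every word has at most $N$ factorisations $uvw$ with $u\in E$, $v\in F$ and $w\in E'$.

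**Lemma 8.** There are no heavy sets $E_0,\dots,E_p$, distinct or not, such that $(E_a,E_b)$ is separated whenever $a\ne b$.

*Proof.* Suppose there are. Then there is $\delta>0$ such that, for every large $n$, each $E_a$ contains a monochromatic set of words of length at most $n$ and of total weight at least $\delta n$. Two of these $p+1$ sets have the same colour. Summing (3) over them gives
$$c\,\delta^2n^2\le N\sum_{l=0}^{2n+L}\Phi(I^l)\le NK(2n+L+1).$$
This is false for large $n$. ∎

**Proposition 9.** Every equilibrium state has full support, and at most $p$ equilibrium states are ergodic.

*Proof.* *Support.* Suppose that $\mu$ is an equilibrium state and $\mu[z]=0$. Then $\mu$-almost every sequence avoids the word $z$, so the words avoiding $z$ form a heavy set by Lemma 7. Since $A_z$ is invertible, the set $E=\{uz:u\text{ avoids }z\}$ is also heavy.

If a word begins with $uz\in E$, the position of its first occurrence of $z$ leaves at most $|z|$ possibilities for $|u|$. So $(E,E)$ is separated. Taking $E_0=\dots=E_p=E$ contradicts Lemma 8.

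*Counting.* Suppose that $\mu_0,\dots,\mu_p$ are distinct ergodic equilibrium states. Choose $\varepsilon>0$ and finitely many test words such that any two of these measures differ by more than $2\varepsilon$ on the cylinder of some test word. Let $T_a$ be the set of nonempty words in which every test word $z$ occurs with frequency within $\varepsilon$ of $\mu_a[z]$. The sets $T_a$ are pairwise disjoint.

Let $E_a$ be the set of words all of whose prefixes and suffixes of length at least $\ell$ lie in $T_a$. Apply Birkhoff's theorem forwards and backwards to the two-sided extension of $\mu_a$. For $\ell$ large enough and every $n$, the prefix condition and the suffix condition each hold with $\mu_a$-probability at least $\frac34$ on $I^n$. So each $E_a$ is heavy by Lemma 7.

Let $a\neq b$, and suppose that $uvw=u'v'w'$ with $u,u'\in E_a$, $v,v'\in F$ and $w,w'\in E_b$. If $|u'|\ge|uv|+\ell$, then the overlap of $u'$ and $w$ is a suffix of $u'$ and a prefix of $w$, of length at least $\ell$. It would lie in $T_a\cap T_b$, which is empty. By symmetry, $|u|$ and $|u'|$ therefore differ by less than $\ell+L$. So $(E_a,E_b)$ is separated, contradicting Lemma 8. ∎

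### 5.3. Proof of Theorem B

**Existence, number and support.** By Lemma 1, we may replace $\mathsf A$ by $\mathsf A^0$ without changing the equilibrium states or increasing $\theta$. Propositions 2(a), 6 and 9 then give full support, the bounds on the number of ergodic equilibrium states, and existence when $s>\theta$ or $I$ is finite. Passing to an ergodic component gives an ergodic equilibrium state.

**The variational principle.** We have shown that $h+\Lambda\le P$. For finite $J$, an equilibrium state of $(A_i)_{i\in J}$ is an invariant measure on $I^{\mathbb N}$ with finite entropy and with $h+\Lambda=P_J$. Now apply A(3).

**Uniqueness.** Under each of the uniqueness hypotheses, $\mathsf A$ glues with one colour. So there is exactly one ergodic equilibrium state, and by ergodic decomposition there is no other equilibrium state. If $s\ge d$, then $\Phi$ is multiplicative and $\Phi(I)=1$. The measure of Proposition 6 is then the Bernoulli measure $\mu[w]=\Phi(w)$.

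**Mixing.** Assume the strong irreducibility hypothesis of B(2) or B(3), and let $\mu$ be the equilibrium state. As in [M18a] and [KM], we combine total ergodicity with an upper bound on correlations.

Fix $r\ge1$. The tuple $(A_w)_{w\in I^r}$ has pressure $rP$. By the criterion following (7), $\mu$ is an equilibrium state for it, when regarded as a measure on $(I^r)^{\mathbb N}$. This tuple glues with one colour, by Lemma 4 and Proposition 2(b). Hence almost all $\sigma^r$-ergodic components of $\mu$ coincide, so $\mu$ is ergodic for $\sigma^r$.

By Proposition 6 there is a constant $C'$ with $\mu[uw]\le C'\mu[u]\mu[w]$ for all $u,w$. An inequality between finite measures that holds on cylinders holds on all Borel sets. Therefore
$$\mu\big([u]\cap\sigma^{-|u|}V\big)\le C'\mu[u]\,\mu(V)$$
for every $V$ in the Borel $\sigma$-algebra $\mathcal B$. If $T$ belongs to the tail $\mathcal T=\bigcap_n\sigma^{-n}\mathcal B$, it follows that $\mu(U\cap T)\le C'\mu(U)\mu(T)$ for all cylinders $U$, and hence for all Borel sets $U$. Taking $U=T$ shows that $\mu(T)=0$ or $\mu(T)\ge1/C'$.

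So $\mathcal T$ is finite modulo null sets. The map $\sigma^{-1}$ acts injectively on this finite algebra, so some power $\sigma^{-r}$ acts trivially. Since $\sigma^r$ is ergodic, $\mathcal T$ is trivial. The reverse martingale theorem now gives
$$|\mu(U\cap\sigma^{-n}V)-\mu(U)\mu(V)|\le\big\|\mathbb E(1_U\mid\sigma^{-n}\mathcal B)-\mu(U)\big\|_{L^1(\mu)}\to0.$$
Thus $\mu$ is mixing. ∎

## 6. The sharp bound

*Proof of Theorem C.* By Lemmas 1 and 3, we may assume that $W=\wedge^k\mathbb R^d\otimes\wedge^{k+1}\mathbb R^d$ is an orthogonal sum of irreducible subspaces $W_t$. We shall select at most $(d-k)\binom dk$ of them so that every $\rho(A_w)$ attains its norm on a selected one. The proof of Proposition 2(a) then shows that $\mathsf A$ glues with that many colours, and Proposition 9 applies.

Call an operator on $W$ *block diagonal* if it preserves every $W_t$. Let $\rho'$ be the derivative of $\rho$ at the identity, and put
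$$\begin{aligned}\mathcal P&=\{S\in \mathrm M_d(\mathbb R):S=S^\top,\ \rho'(S)\text{ is block diagonal}\},\\ G&=\{O\in\mathrm O(d):\rho(O)\text{ is block diagonal}\}.\end{aligned}$$
The compact group $G$ acts on the vector space $\mathcal P$ by conjugation. Since $\rho'$ preserves commutators, $e^{\tau[S,S']}\in G$ for all $S,S'\in\mathcal P$ and $\tau\in\mathbb R$. Also $\log(A_w^\top A_w)\in\mathcal P$, because its image under $\rho'$ is $\log\big(\rho(A_w)^\top\rho(A_w)\big)$.

Choose $S_0\in\mathcal P$ with as many distinct eigenvalues as possible, and let $e_1,\dots,e_d$ be an orthonormal eigenbasis for it. Any $S\in\mathcal P$ that commutes with $S_0$ is scalar on each eigenspace of $S_0$, since otherwise $S_0+\varepsilon S$ would have more eigenvalues for small $\varepsilon$. So such an $S$ is diagonal in this basis.

For $\alpha\subset\{1,\dots,d\}$, let $e_\alpha$ be the wedge product of the $e_j$ with $j\in\alpha$. There are $(d-k)\binom dk$ pairs $\alpha\subset\beta$ with $|\alpha|=k$ and $|\beta|=k+1$. For each such pair, select one summand $W_{t(\alpha,\beta)}$ onto which $e_\alpha\otimes e_\beta$ has nonzero projection.

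Now fix a word $w$. We use Hunt's maximisation argument [H]. Choose $O\in G$ so that $S=O^{-1}\log(A_w^\top A_w)O$ maximises $\operatorname{tr}(SS_0)$. With $X=[S,S_0]$ we have
$$0=\frac{d}{d\tau}\Big|_{\tau=0}\operatorname{tr}\big(e^{\tau X}Se^{-\tau X}S_0\big)=\operatorname{tr}(X^2).$$
Since $X$ is skew-symmetric, $X=0$. Thus $S$ is diagonal in the basis $(e_j)$.

Let $\alpha\subset\beta$ index the $k$ largest and the $k+1$ largest diagonal entries of $S$. Then $e_\alpha\otimes e_\beta$ is an eigenvector for the largest eigenvalue of
$$\rho(e^S)=\rho(A_wO)^\top\rho(A_wO).$$
This operator is block diagonal, so the projection of $e_\alpha\otimes e_\beta$ onto $W_{t(\alpha,\beta)}$ is also such an eigenvector. Hence $\rho(A_wO)$ attains its norm on $W_{t(\alpha,\beta)}$. So does $\rho(A_w)$, because $\rho(O)$ is a block diagonal isometry. ∎

## References

[B] R. Bowen, Some systems with unique equilibrium states, *Math. Systems Theory* 8 (1974), 193–202.

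[BM] J. Bochi and I. D. Morris, Equilibrium states of generalised singular value potentials and applications to affine iterated function systems, *Geom. Funct. Anal.* 28 (2018), 995–1028.

[C] C. Chevalley, *Théorie des groupes de Lie*, Tome III, Hermann, 1955.

[D] S. K. Donaldson, Lie algebra theory without algebra, arXiv:math/0702016.

[F] D.-J. Feng, Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices, *Israel J. Math.* 170 (2009), 355–394.

[FK] D.-J. Feng and A. Käenmäki, Equilibrium states of the pressure function for products of matrices, *Discrete Contin. Dyn. Syst.* 30 (2011), 699–708.

[H] G. A. Hunt, A theorem of Élie Cartan, *Proc. Amer. Math. Soc.* 7 (1956), 307–308.

[KL] A. Käenmäki and B. Li, Genericity of dimension drop on self-affine sets, *Statist. Probab. Lett.* 126 (2017), 18–25.

[KM] A. Käenmäki and I. D. Morris, Thermodynamic formalism of countably generated self-affine sets, arXiv:2405.00520.

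[KM18] A. Käenmäki and I. D. Morris, Structure of equilibrium states on self-affine sets and strict monotonicity of affinity dimension, *Proc. Lond. Math. Soc.* 116 (2018), 929–956.

[KR] A. Käenmäki and H. W. J. Reeve, Multifractal analysis of Birkhoff averages for typical infinitely generated self-affine sets, *J. Fractal Geom.* 1 (2014), 83–152.

[M16] I. D. Morris, An inequality for the matrix pressure function and applications, *Adv. Math.* 302 (2016), 280–308.

[M18a] I. D. Morris, Ergodic properties of matrix equilibrium states, *Ergodic Theory Dynam. Systems* 38 (2018), 2295–2320.

[M18b] I. D. Morris, Some observations on Käenmäki measures, *Ann. Acad. Sci. Fenn. Math.* 43 (2018), 945–960.

[P] A. Parreau, Espaces de représentations complètement réductibles, arXiv:0906.3750.
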